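\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\Dir}{\mathcal{E}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\av}[1]{\langle #1\rangle_y}

\title[WSM and deterministic counting for edge colorings]{Near optimal bounds for weak spatial mixing and deterministic counting of edge colorings on all graphs}
\author{Claude}
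\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that uniformly random proper $q$-edge-colorings have weak spatial mixing on all graphs of maximum degree $\Delta$ once $q\ge 2\Delta+O(\Delta^{2/3})$. In particular, every infinite graph of maximum degree $\Delta$ then has a unique Gibbs measure. Weak spatial mixing fails on trees at $q=2\Delta-2$, so this determines the threshold asymptotically. In the same range we give a deterministic polynomial time approximation scheme for the number of edge colorings. This improves the bound $q\ge 3\Delta$ of Chen, Wang, Zhang, and Zhang.
\\
\quad\\
\noindent
{\bf Keywords:} edge colorings, weak spatial mixing, Gibbs measure, absence of zeros, approximate counting
\end{abstract}

\maketitle

\section{Introduction}
Take a graph of maximum degree $\Delta$, fix the colors of the edges far away from a given edge, and extend them to a proper $q$-edge-coloring uniformly at random. How many colors are needed before the coloring near the given edge forgets the fixed colors?

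For vertex colorings of the regular tree the answer is $\Delta+1$, by a theorem of Jonasson~\cite{Jon}. It is a long-standing conjecture, stated for example in~\cite[Section~5]{NT}, that $\Delta+1$ colors also give a unique Gibbs measure on graphs with cycles. An edge coloring is a vertex coloring of the line graph, which has maximum degree at most $2\Delta-2$. So for edge colorings the conjecture predicts that $2\Delta-1$ colors suffice.

Chen, Wang, Zhang, and Zhang~\cite{CWZZ} showed that on trees weak spatial mixing holds precisely when $q\ge 2\Delta-1$. On general graphs they established decay of correlations, in the form of coupling independence, for $q\ge 3\Delta$. To our knowledge this is the best bound in the literature. More is known about the Glauber dynamics, which mixes rapidly for $q\ge(2+o(1))\Delta$ by work of Wang, Zhang, and Zhang~\cite{WZZ} and for $q\ge 2\Delta+3$ by recent work of Haqi~\cite{Haqi}. On graphs of exponential growth, however, rapid mixing does not by itself control worst-case boundary conditions.

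In this paper we confirm the conjecture for edge colorings up to a factor $1+o(1)$, with no assumption on cycles or growth. Our starting point is the Euclidean contraction argument that Bencs, Berrekkal, and Regts~\cite{BBR} developed for the anti-ferromagnetic Potts model on trees.

\subsubsection*{Definitions}
All graphs are simple, and they are finite unless stated otherwise. The distance between two edges is their distance in the line graph. Let $G=(V,E)$ have maximum degree at most $\Delta$ and let $q\ge 2\Delta$. We write $\mu_G$ for the uniform distribution on the proper $q$-edge-colorings of $G$. A \emph{boundary condition} is a proper coloring $\tau$ of a set $\Lambda\subseteq E$. It can always be extended greedily, and $\mu^\tau_G$ denotes $\mu_G$ conditioned on agreeing with $\tau$. The marginal of this distribution on $S\subseteq E$ is $\mu^\tau_{G,S}$.

\begin{definition}[Weak spatial mixing (WSM)]
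The $q$-edge-colorings of a class of graphs have \emph{WSM} with rate $r\in(0,1)$ if there is a constant $C$ such that
\[
\TV\big(\mu^\tau_{G,S},\mu^{\tau'}_{G,S}\big)\le C\,|S|\,r^{\dist(S,\Lambda)}
\]
for every $G=(V,E)$ in the class, all disjoint $S,\Lambda\subseteq E$, and all boundary conditions $\tau,\tau'$ on $\Lambda$.
\end{definition}

A \emph{Gibbs measure} on an infinite graph is a distribution on its proper edge colorings such that, given the colors outside any finite edge set, the colors inside are uniform among the proper extensions.

A \emph{partial coloring} is a map $\sigma:E\to\{0,1,\dots,q\}$ in which adjacent edges never share a value in $[q]=\{1,\dots,q\}$. We call $0$ the \emph{blank} state and reserve the word \emph{color} for elements of $[q]$. Define
\[
Z_G(z)\coloneqq\sum_{\sigma}z^{|\sigma^{-1}(0)|},
\]
where the sum is over all partial colorings. Then $Z_G(0)$ is the number of proper $q$-edge-colorings.

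\subsubsection*{Main results}
Our first theorem concerns spatial mixing.

\begin{theorem}\label{thm:wsm}
There is an absolute constant $K$ such that for all $\Delta\ge 1$ and
\begin{equation}\label{eq:q}
q\ge 2\Delta+K\Delta^{2/3},
\end{equation}
the $q$-edge-colorings of graphs of maximum degree at most $\Delta$ have WSM with rate $0.95$. In particular, every infinite graph of maximum degree at most $\Delta$ has a unique Gibbs measure.
\end{theorem}

By the result of~\cite{CWZZ} for trees, the leading term $2\Delta$ cannot be improved. Our second theorem concerns complex zeros and counting.

\begin{theorem}\label{thm:zeros}
Let $\Delta$ and $q$ satisfy~\eqref{eq:q}.
\begin{enumerate}[label=(\roman*)]
\item There is a $\delta>0$ such that $Z_G(z)\ne0$ for every graph $G$ of maximum degree at most $\Delta$ and every $z\in\mathbb{C}$ within distance $\delta$ of $[0,\infty)$.
\item There is a deterministic algorithm that, given such a graph $G$ and $\varepsilon\in(0,1)$, computes the number of proper $q$-edge-colorings of $G$ within a factor $e^{\pm\varepsilon}$. For fixed $\Delta$ and $q$ it runs in time polynomial in $|V|/\varepsilon$.
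\end{enumerate}
\end{theorem}

\begin{remark}
We have not optimized $K$, and the theorems improve on $3\Delta$ only for large $\Delta$. We do not reach the exact value $2\Delta-1$, and we do not prove strong spatial mixing for arbitrary sets of fixed edges. See Section~\ref{sec:conclusion}.
\end{remark}

\subsection{Motivation from computer science}
Deterministic algorithms for counting colorings have lagged behind randomized ones. For vertex colorings, Chen, Feng, Guo, Zhang, and Zou~\cite{CFGZZ} obtained a deterministic algorithm from coupling independence, at about $1.809$ times the maximum degree. On line graphs this means roughly $3.62\Delta$ colors, which~\cite{CWZZ} lowered to $3\Delta$. Theorem~\ref{thm:zeros} brings the deterministic bound down to $(2+o(1))\Delta$, the range covered by the randomized algorithms of~\cite{WZZ,Haqi}.

\subsection{Approach and organization}
The method of~\cite{BBR} attaches to each vertex of a tree a vector of ratios of partition functions, one for each color, and takes square roots. In these coordinates the Jacobian of the tree recursion is a diagonal matrix times an orthogonal projection. As a result, the squared Euclidean norm of a perturbation at a vertex is at most a weighted sum of those at its children. The local weights are then controlled by a lower bound on a normalizing sum.

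The following heuristic, which is not used in the proofs, shows what this idea predicts for edge colorings. The ratio of~\cite{BBR} becomes the probability $\varrho_v(c)$ that color $c$ is missing at $v$. For large $\Delta$, an edge $e=uv$ receives color $c$ with probability about $\varrho_u(c)\varrho_v(c)/A_e$, where $A_e=\sum_c\varrho_u(c)\varrho_v(c)$. Perturb the boundary condition, and let $r_v$ be the derivative of $\log\varrho_v$. Linearizing gives
\[
\sum_c\varrho_v(c)r_v(c)^2=-\sum_{e=uv}\Cov_e(r_v,r_v+r_u)\le\frac14\sum_{e=uv}\Var_e(r_u)\le\sum_{e=uv}\frac{1}{4A_e}\sum_c\varrho_u(c)r_u(c)^2,
\]
where the sums run over the edges at $v$, and $\Cov_e,\Var_e$ refer to the color of $e$. The left side is four times the squared norm of the derivative of $\sqrt{\varrho_v}$. So the square roots should contract as soon as $A_e$, the number of colors available at $e$, exceeds $\Delta/4$. Three steps turn this into a proof.

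First, a graph with cycles has no tree recursion. We replace it by the Poisson equation of the Glauber dynamics, as in the covariance representation of Helffer and Sj\"ostrand~\cite{HS}. The derivative of $\sqrt{\varrho_v}$ is replaced by a random vector $Y_v\in\mathbb{R}^q$ supported on the colors missing at $v$. We expand the square of the generator as in~\cite{BCDP}, using the decomposition into rectangles and same-color terms from~\cite{Haqi}. There, as in the work of Chen and Liu~\cite{CL}, local inequalities are summed over the graph to give a spectral gap. We keep one inequality for each vertex and apply a maximum principle, and this is what controls worst-case boundary conditions.

Second, in the worst case only about $q-2\Delta$ colors are available at an edge. We need a local uniformity statement in the spirit of~\cite{DF}, but under a measure reweighted by an unknown function. We prove it by a switching argument.

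Third, our bound on $A_e$ needs adjacent vertices to have similar numbers of fixed edges. We therefore only fix edge sets that are closed downwards in a suitable partial order. These sets are flexible enough for both theorems. To deduce the theorems, we fix one edge at a time and bound its influence by an average, an idea from~\cite{CFGZZ}. The induction for zeros follows the pattern of Liu, Sinclair, and Srivastava~\cite{LSS}.

Section~\ref{sec:setup} states the two main ingredients and derives Theorems~\ref{thm:wsm} and~\ref{thm:zeros} from them. The ingredients are proved in Sections~\ref{sec:contraction} and~\ref{sec:weights}. Section~\ref{sec:conclusion} lists some open questions.

\section{Setup and proofs of the main results}\label{sec:setup}
Put $\beta\coloneqq\lfloor q/2\rfloor-\Delta-3$. If $K$ is large enough, then~\eqref{eq:q} implies
\begin{equation}\label{eq:beta}
\beta\ge 100\,q^{2/3},\qquad\text{and hence}\qquad \beta\ge10^6,
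\end{equation}
where the second bound uses $q\ge\beta$. We assume~\eqref{eq:beta} from now on.

A \emph{pinning} is a partial coloring $\tau$ of a set $\Lambda\subseteq E$. The edges outside $\Lambda$ are \emph{free}. Let $Z^\tau(z)$ be the sum, over all partial colorings of $G$ that extend $\tau$, of $z$ to the power of the number of blank free edges. For $z\ge0$ we have $Z^\tau(z)\ge1$ by greedy coloring, and we write $\mu^\tau_z$ for the associated distribution. Given all other edges, a free edge has at least two available colors. Hence, for every color $c$,
\begin{equation}\label{eq:avoid}
\mu^\tau_z(\text{no edge of $S$ has color $c$})\ge 4^{-\Delta}\qquad\text{if $S\subseteq E\setminus\Lambda$ and $|S|\le2\Delta$.}
\end{equation}

\subsection{List systems and the two main ingredients}
\begin{definition}
A \emph{balanced system} consists of a graph $H$, lists $L(e)\subseteq[q]$ for its edges, and integers $D_v\le q$ for its vertices, such that for every vertex $v$ and every edge $uv$,
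\[
\deg_H(v)\le D_v-\beta,\qquad |D_u-D_v|\le1,\qquad |L(uv)|\ge D_u+D_v.
\]
It is \emph{strictly balanced} if moreover $|L(uv)|\ge D_u+D_v+2$ for every edge $uv$.
\end{definition}

Fix $z>0$, and put $w_0=z$ and $w_c=1$ for $c\in[q]$. A \emph{configuration} is a partial coloring of $H$ with $\sigma_e\in L(e)\cup\{0\}$ for all $e$. We give it probability proportional to $\prod_ew_{\sigma_e}$, and we write $\E$ and $\langle\cdot,\cdot\rangle$ for the expectation and the inner product of this measure.

Let $\sigma^{e\to s}$ be $\sigma$ with the state of $e$ changed to $s$. Let $\A_e(\sigma)$ be the set of states $s$ for which $\sigma^{e\to s}$ is a configuration, and put
\[
A_e(\sigma)\coloneqq\sum_{s\in\A_e(\sigma)}w_s .
\]
Neither $\A_e$ nor $A_e$ depends on $\sigma_e$, and $2\beta\le A_e\le q+z$. The reciprocal $1/A_e$ plays the role of the local weight of~\cite{BBR}.

For a function $h$ on configurations, let $\nabla_{e,s}h(\sigma)=h(\sigma)-h(\sigma^{e\to s})$ if $s\in\A_e(\sigma)$, and $\nabla_{e,s}h(\sigma)=0$ otherwise. Define
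\[
\Lap_eh\coloneqq\sum_sw_s\nabla_{e,s}h,\qquad \Lap\coloneqq\sum_e\Lap_e,\qquad \|\nabla_eh\|^2\coloneqq\E\sum_sw_s(\nabla_{e,s}h)^2 .
\]
By reversibility,
\begin{equation}\label{eq:parts}
\langle F,\Lap_eh\rangle=\tfrac12\,\E\sum_sw_s\,\nabla_{e,s}F\,\nabla_{e,s}h .
\end{equation}
Finally, for a vertex $v$ and a color $c\in[q]$, put
\[
Y_{v,c}\coloneqq\sum_{e\ni v}\nabla_{e,c}h,\qquad \|Y_v\|^2\coloneqq\E\sum_{c\in[q]}Y_{v,c}^2 .
\]
The first ingredient, proved in Section~\ref{sec:contraction}, is our counterpart of the contraction inequality of~\cite{BBR}.

\begin{theorem}\label{thm:contraction}
In a strictly balanced system, every function $h$ and every vertex $v$ satisfy
\[
\|Y_v\|^2+2\sum_{e\ni v}\|\nabla_eh\|^2\le\frac{0.9}{D_v}\sum_{u\sim v}\|Y_u\|^2+\sum_{e\ni v}\langle\Lap_eh,\Lap h\rangle .
\]
\end{theorem}

Its proof relies on the second ingredient, which bounds the local weights and is proved in Section~\ref{sec:weights}.

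\begin{proposition}\label{prop:weights}
Let $e_0=u_0v_0$ be an edge of a balanced system, and let $\E$ denote expectation conditioned on $e_0$ being blank. Let $y$ be a function of the states of the other edges, and put $\Dir(y)=\sum_{f\ne e_0}\|\nabla_fy\|^2$, also computed under this conditioning. Then
\[
\E[A_{e_0}y^2]+\tfrac14\Dir(y)\ge0.3\,\max\{D_{u_0},D_{v_0}\}\,\E[y^2].
\]
\end{proposition}

\subsection{Smooth sets and the decay of total influence}
By Vizing's theorem we may fix a proper edge coloring $\ell:E\to\{1,\dots,\Delta+1\}$. We call $\ell(e)$ the \emph{label} of $e$. Write
\[
e\preceq f\qquad\text{if}\qquad\dist(e,f)\le\ell(f)-\ell(e).
\]
By the triangle inequality this is a partial order, and $e\prec f$ implies $\ell(e)<\ell(f)$. We call a set of edges \emph{smooth} if it is closed downwards. The sets $\emptyset$ and $E$ are smooth, and so are unions of smooth sets. The smallest smooth set $\overline T$ containing a set $T$ lies within distance $\Delta$ of $T$.

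Suppose that $\Lambda$ and $\Lambda^*$ are smooth. Call the edges of least label in $\Lambda^*\setminus\Lambda$ the \emph{candidates}. Adding any candidate to $\Lambda$ gives a smooth set. If we keep adding candidates until all of $\Lambda^*$ is included, and there are $m_j$ candidates at step $j$, then
\begin{equation}\label{eq:harmonic}
\sum_j\frac1{m_j}\le(\Delta+1)(1+\log N)\qquad\text{for every $N\ge\max\{1,|\Lambda^*\setminus\Lambda|\}$.}
\end{equation}

\begin{lemma}\label{lem:smooth}
Let $\tau$ be a pinning of a smooth set $\Lambda$. Let $H=(V,E\setminus\Lambda)$, and let $L(e)$ consist of the colors that $\tau$ does not use on edges adjacent to $e$. Then there are integers $D_v$ that make this a strictly balanced system.
\end{lemma}
\begin{proof}
Let $\dist(v,f)$ be the distance from $v$ to the nearest endpoint of $f$, and put
\[
k(v)\coloneqq\max\Big\{0,\ \max_{f\in\Lambda}\big(\ell(f)-\dist(v,f)\big)\Big\},\qquad D_v\coloneqq\lfloor q/2\rfloor-1-k(v).
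\]
Then $|D_u-D_v|\le1$ for adjacent $u,v$. The pinned edges at $v$ have distinct labels, all at most $k(v)$. So
\[
|L(uv)|\ge q-k(u)-k(v)\ge D_u+D_v+2 .
\]
Next, suppose that $e\ni v$ and $\ell(e)<k(v)$, and let $f\in\Lambda$ attain $k(v)$. Then $\dist(e,f)\le\dist(v,f)+1\le\ell(f)-\ell(e)$, so $e\in\Lambda$. Thus the free edges at $v$ have distinct labels in $[k(v),\Delta+1]$, and $\deg_H(v)\le\Delta+2-k(v)=D_v-\beta$.
\end{proof}

Put $r_0\coloneqq\sqrt{0.9}<0.95$.

\begin{corollary}\label{cor:influence}
Let $\tau$ be a pinning of a smooth set, let $z\in[0,6q]$, and let $S,T$ be sets of free edges. Let $F$ be a function of $\sigma|_S$, and for $f\in T$ let $g_f$ be a function of $\sigma_f$. If all these functions take values in $[-1,1]$, then under $\mu^\tau_z$,
\[
\sum_{f\in T}|\Cov(F,g_f)|\le24\,q\sqrt\Delta\,|S|\,r_0^{\dist(S,T)} .
\]
\end{corollary}
\begin{proof}
By continuity we may assume $z>0$, and we work in the system of Lemma~\ref{lem:smooth}. Choose signs so that the left side equals $\Cov(F,g)$ with $g=\sum_{f\in T}\pm g_f$. Every configuration can be made entirely blank one edge at a time. So by~\eqref{eq:parts} the operator $\Lap$ is self-adjoint and its kernel consists of the constants. Hence there is an $h$ with $\Lap h=g-\E g$.

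By~\eqref{eq:parts}, $\langle\Lap_eh,\Lap h\rangle=\langle g,\Lap_eh\rangle$ vanishes for $e\notin T$. For $e\in T$, Cauchy--Schwarz bounds it by $\sqrt{7q}\,\|\nabla_eh\|\le\|\nabla_eh\|^2+7q$. Put $M_v=\|Y_v\|^2+\sum_{e\ni v}\|\nabla_eh\|^2$. Since $\deg_H(v)\le D_v$, Theorem~\ref{thm:contraction} gives
\[
M_v\le0.9\max_{u\sim v}M_u+7q\Delta\cdot\mathbf 1[v\text{ lies on an edge of }T].
\]
Applied at a vertex that maximizes $M_v$, this shows $\max_vM_v\le70q\Delta$. Induction on the distance then gives $M_v\le70q\Delta\cdot0.9^{\dist(v,T)}$. Using~\eqref{eq:parts} once more,
\[
\Cov(F,g)=\sum_{e\in S}\langle F,\Lap_eh\rangle\le\sqrt{7q}\sum_{e\in S}\|\nabla_eh\|\le\sqrt{490\Delta}\;q\,|S|\,r_0^{\dist(S,T)-1}. \qedhere
\]
\end{proof}

\subsection{Proof of WSM}
We prove Theorem~\ref{thm:wsm}. The constants $C_1,C_2,\dots$ depend only on $\Delta$ and $q$. Let $R=\dist(S,\Lambda)$. We may assume that $\Delta<R<\infty$ and $1\le|S|\le0.95^{-R}$, since otherwise the claim is trivial for a suitable $C$.

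Let $G'$ be the graph formed by the edges within distance $R$ of $S$, and let $T$ be the set of edges at distance exactly $R$. Take labels and the closure $\overline T$ in $G'$, so that $\dist(S,\overline T)\ge R-\Delta$. Condition first on all edges at distance at least $R$ from $S$, and then on the rest of $\overline T$. This writes $\mu^\tau_{G,S}$ as a mixture of distributions $\mu^\xi_{G',S}$, where $\xi$ is a proper coloring of $\overline T$. The same holds for $\tau'$. It therefore suffices to compare each $\mu^\xi_{G',S}$ with the unconditioned marginal $\mu_{G',S}$.

Let $F$ be the indicator of an event that depends on $S$. Start from the empty pinning of $G'$ with $z=0$, and pin the edges of $\overline T$ to their values under $\xi$, one candidate at a time. Pinning $f$ changes the expectation of $F$ by
\[
\Cov\big(F,\mathbf 1[\sigma_f=\xi_f]\big)\big/\mathbb{P}[\sigma_f=\xi_f],
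\]
computed under the current pinning. By~\eqref{eq:avoid} the denominator is at least $4^{-\Delta}/q$. If there are $m$ candidates, then by Corollary~\ref{cor:influence} one of them changes the expectation by at most $C_1|S|r_0^{R}/m$. We pin that one.

The graph $G'$ has at most $|S|(2\Delta)^{R+1}$ edges, and $\log|S|\le R$. By~\eqref{eq:harmonic}, the total change is at most $C_2|S|Rr_0^R\le C_3|S|\,0.95^R$. This proves WSM.

On an infinite graph a Gibbs measure exists by compactness. For a finite set $S$ and any large $R$, the marginal on $S$ of any Gibbs measure is again a mixture of the distributions $\mu^\xi_{G',S}$. Letting $R\to\infty$ shows that this marginal is the same for all Gibbs measures.\qed

\subsection{Inductive proof of the absence of zeros}
We prove Theorem~\ref{thm:zeros}(i). Let $G^*$ be the graph on $E\times[q]$ in which distinct pairs $(e,c),(f,c')$ are adjacent if $e=f$, or if $c=c'$ and $e,f$ are adjacent. Its independent sets are the partial colorings of $G$. Hence $Z_G(z)=z^{|E|}I(1/z)$, where $I$ is the independence polynomial of $G^*$.

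The independence polynomial of a graph of maximum degree $d$ has no zeros of modulus at most $1/(e(d+1))$; see~\cite{SS}. As $G^*$ has maximum degree less than $2q$, we get
\begin{equation}\label{eq:large}
Z_G(z)\ne0\qquad\text{for }|z|\ge2eq .
\end{equation}
It remains to treat the discs $U=\{z:|z-z_0|\le\delta\}$ with $z_0\in[0,6q]$. We will choose an integer $R\ge\Delta+2$ and numbers $\eta,\delta\in(0,\frac1{10})$, all depending only on $\Delta$ and $q$. By induction on the number of free edges we prove the following for every smooth $\Lambda$.
\begin{enumerate}[label=(\alph*)]
\item For every pinning $\tau$ of $\Lambda$, the polynomial $Z^\tau$ has no zero in $U$. We write $\Theta^\tau$ for the continuous logarithm of $Z^\tau(z)/Z^\tau(z_0)$ on $U$ that vanishes at $z_0$.
\item If a pinning $\tau'$ of $\Lambda$ arises from $\tau$ by coloring one blank edge, then $|\Theta^\tau-\Theta^{\tau'}|\le\eta$ on $U$.
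\end{enumerate}
Statement (a) for $\Lambda=\emptyset$ is what we want. For $\Lambda=E$ we have $Z^\tau=1$, and there is nothing to prove.

\emph{Proof of (a).} Let $f$ be any free edge such that $\Lambda\cup\{f\}$ is smooth; a free edge of least label will do. Write $\tau s$ for the extension of $\tau$ that gives $f$ the state $s$, and let $p_s$ be the probability of this state under $\mu^\tau_{z_0}$. Below, $s$ ranges over the states compatible with $\tau$, including $0$. Splitting $Z^\tau$ according to the state of $f$ gives
\[
\frac{Z^\tau(z)}{Z^\tau(z_0)}\,e^{-\Theta^{\tau0}}=\sum_sp_s\,e^{\Theta^{\tau s}-\Theta^{\tau0}}+(z-z_0)\frac{Z^{\tau0}(z_0)}{Z^\tau(z_0)} .
\]
The last fraction is at most $1$, because a blank edge can always be colored. By induction $|\Theta^{\tau s}-\Theta^{\tau0}|\le\eta$. So the right side is within $\frac12$ of $1$, which proves (a). Taking logarithms, we also get
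\begin{equation}\label{eq:linear}
\Big|\Theta^\tau-\sum_sp_s\Theta^{\tau s}\Big|\le C_0(\eta^2+\delta)
\end{equation}
for an absolute constant $C_0$.

\emph{Proof of (b).} Let $\tau(e)=0$ and $\tau'(e)=c$. Let $T$ be the set of edges at distance exactly $R$ from $e$. At most $N\coloneqq(2\Delta)^{R+\Delta+1}$ edges lie within distance $R+\Delta$ of $e$. We extend $\tau$ and $\tau'$ to $\overline T$, one candidate at a time, always giving the new edge the same state in both. No edge of $\overline T$ is adjacent to $e$, so the same states are allowed in both.

Let $\xi,\xi'$ be the current extensions of $\tau,\tau'$. The measure $\mu^{\xi'}_{z_0}$ is $\mu^\xi_{z_0}$ conditioned on the event that no free edge adjacent to $e$ has color $c$. By~\eqref{eq:avoid} this event has probability at least $4^{-\Delta}$. Apply Corollary~\ref{cor:influence} with $F$ the indicator of this event. If there are $m$ candidates, it shows that one of them, $f$, has marginals $p,p'$ under the two measures with
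\[
\sum_s|p_s-p'_s|\le C_4r_0^R/m .
\]
Now use~\eqref{eq:linear} for $\xi$ and $\xi'$ with this edge $f$, together with (b) for the larger pinned set. We obtain
\begin{align*}
|\Theta^\xi-\Theta^{\xi'}|&\le\Big|\sum_sp'_s(\Theta^{\xi s}-\Theta^{\xi's})\Big|+\Big|\sum_s(p_s-p'_s)(\Theta^{\xi s}-\Theta^{\xi0})\Big|+2C_0(\eta^2+\delta)\\
&\le\max_s|\Theta^{\xi s}-\Theta^{\xi's}|+\eta\,C_4r_0^R/m+2C_0(\eta^2+\delta).
\end{align*}
For a given $z\in U$, we continue with a state $s$ that attains the maximum.

Once $\overline T$ is pinned, $Z^\xi$ and $Z^{\xi'}$ each factor into a contribution from the edges at distance less than $R$ from $e$ and a contribution from the others. The outer factors are equal. Each inner factor is at least $1$ at $z_0$, has degree at most $N$, and has nonnegative coefficients with sum at most $(q+1)^N$. So for small $\delta$ we have $|\Theta^\xi-\Theta^{\xi'}|\le C_R\delta$ at this stage, where $C_R$ depends only on $\Delta$, $q$ and $R$. Summing over the steps with~\eqref{eq:harmonic},
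\[
|\Theta^\tau-\Theta^{\tau'}|\le\eta\,C_4r_0^R(\Delta+1)(1+\log N)+2C_0N\eta^2+(2C_0N+C_R)\delta .
\]
Since $\log N$ is linear in $R$, we can choose $R$, then $\eta$, and then $\delta$, so that each of the three terms is at most $\eta/3$. This proves (b).\qed

\subsection{The algorithm}
We prove Theorem~\ref{thm:zeros}(ii). Consider the polynomial
\[
P(t)\coloneqq t^{|E|}Z_G\big(\tfrac{1-t}{t}\big)=(1-t)^{|E|}\,I\big(\tfrac{t}{1-t}\big).
\]
It has degree at most $|E|$, with $P(0)=1$ and $P(1)=Z_G(0)$. By part (i) and~\eqref{eq:large}, it has no zeros in a neighborhood of $[0,1]$ that does not depend on $G$.

We use two standard results. By Barvinok's interpolation method~\cite[Section~2.2]{Bar}, if a polynomial $P$ of degree at most $n$ has no zeros in a fixed neighborhood of $[0,1]$, then $\log P(1)$ can be computed to within $\varepsilon$, in time polynomial in $n/\varepsilon$, from the first $k=O(\log(n/\varepsilon))$ coefficients of $P$. By Patel and Regts~\cite{PR}, the first $k$ coefficients of the independence polynomial of an $n$-vertex graph of bounded degree can be computed in time $2^{O(k)}n^{O(1)}$. The first $k$ coefficients of $P$ are explicit linear combinations of those of $I$, and the theorem follows.\qed

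\section{The contraction inequality}\label{sec:contraction}
In this section we prove Theorem~\ref{thm:contraction}, assuming Proposition~\ref{prop:weights}. We abbreviate $y_{e,s}=\nabla_{e,s}h$ and $\|y_e\|=\|\nabla_eh\|$. Sums over $c$ run over colors, while sums over $s$ and $t$ also include the blank state.

Let $e\ne f$, $s\in\A_e(\sigma)$ and $t\in\A_f(\sigma)$. The two changes can be made together unless $e,f$ are adjacent and $s=t\ne0$. When they can, we speak of a \emph{rectangle} and put
\[
\square_{e,s;f,t}\coloneqq h(\sigma)-h(\sigma^{e\to s})-h(\sigma^{f\to t})+h(\sigma^{e\to s,\,f\to t}).
\]
In all other cases we put $\square_{e,s;f,t}=0$. Define
\[
B_e\coloneqq\frac14\sum_{f\ne e}\E\sum_{s,t}w_sw_t\,\square_{e,s;f,t}^2,\qquad Q_e\coloneqq\E\Big[A_e\sum_sw_sy_{e,s}^2\Big].
\]
Let $\phi_{e,s}$ be $h(\sigma^{e\to s})$ minus the conditional expectation of $h$ given the edges other than $e$. We set $\phi_{e,s}=0$ if $s\notin\A_e$, and write $\phi_e=\phi_{e,\sigma_e}$. Then $y_{e,s}=\phi_e-\phi_{e,s}$ for $s\in\A_e$, and $\Lap_eh=A_e\phi_e$. A variance is half the mean squared difference of two independent copies, so
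\begin{equation}\label{eq:variance}
\E\sum_sw_s\phi_{e,s}^2=\tfrac12\|y_e\|^2,\qquad\langle\Lap_eh,\Lap_eh\rangle=\tfrac12Q_e .
\end{equation}

The first lemma is the expansion of~\cite{Haqi}, written for a single edge.

\begin{lemma}\label{lem:expand}
For every edge $e=uv$,
\[
\langle\Lap_eh,\Lap h\rangle=\tfrac12Q_e+B_e+\E\sum_cy_{e,c}(Y_{v,c}-y_{e,c})+\E\sum_cy_{e,c}(Y_{u,c}-y_{e,c}).
\]
\end{lemma}
\begin{proof}
The term $\langle\Lap_eh,\Lap_eh\rangle$ is given by~\eqref{eq:variance}. For $f\ne e$ we have $\langle\Lap_eh,\Lap_fh\rangle=\E\sum_{s,t}w_sw_ty_{e,s}y_{f,t}$. The weight of a rectangle in this sum does not change if we exchange $\sigma_e$ with $s$, or $\sigma_f$ with $t$. Averaging $y_{e,s}y_{f,t}$ over the four resulting symmetries gives $\frac14\square_{e,s;f,t}^2$. So the rectangles contribute $B_e$ in total. The remaining terms are $y_{e,c}y_{f,c}$ with $f$ adjacent to $e$. Each such $f$ contains exactly one of $u$ and $v$.
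\end{proof}

Applying Cauchy--Schwarz directly to the last term would lose a factor $2$ in the contraction rate, which we cannot afford. We recover it by passing to the centered vector $(\phi_{e,c})_c$. This is the counterpart of the projection in the Jacobian of~\cite{BBR}.

\begin{lemma}\label{lem:cross}
For every edge $e=uv$,
\[
\Big|\E\sum_cy_{e,c}(Y_{u,c}-y_{e,c})\Big|\le0.71\,\|y_e\|\big(\|Y_u\|+\|y_e\|\big)+\tfrac12B_e+\frac{D_v}{2\beta}\|y_e\|^2 .
\]
\end{lemma}
\begin{proof}
Put $W_c=Y_{u,c}-y_{e,c}=\sum_fy_{f,c}$, where $f$ runs over the edges at $u$ other than $e$. Then $\|W\|\le\|Y_u\|+\|y_e\|$, and
\begin{equation}\label{eq:split}
\E\sum_cy_{e,c}W_c=-\E\sum_c\phi_{e,c}W_c+\sum_{f}\sum_c\E[\phi_e\Psi_{f,c}],\qquad\Psi_{f,c}\coloneqq\mathbf 1[c\in\A_e]\,y_{f,c}.
\end{equation}
By~\eqref{eq:variance}, the first term is at most $\|y_e\|\|W\|/\sqrt2$ in absolute value.

For the second term, write the conditional covariance at $e$ as
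\[
\E[\phi_e\Psi_{f,c}]=\E\Big[\frac1{2A_e}\sum_sw_s\,y_{e,s}\nabla_{e,s}\Psi_{f,c}\Big].
\]
If neither $\sigma_e$ nor $s$ equals $c$, then $\nabla_{e,s}\Psi_{f,c}=\mathbf 1[c\in\A_e]\,\square_{e,s;f,c}$. If $s=c$, then $\Psi_{f,c}(\sigma^{e\to c})=0$, so these terms contribute $\E[y_{e,c}y_{f,c}/(2A_e)]$. By reversibility the terms with $\sigma_e=c$ contribute the same amount. Hence
\[
\sum_f\sum_c\E[\phi_e\Psi_{f,c}]=\E\Big[\frac1{A_e}\sum_cy_{e,c}W_c\Big]+\E\Big[\frac1{2A_e}\sum_f\sum_{c\in\A_e\cap[q]}\sum_sw_s\,y_{e,s}\,\square_{e,s;f,c}\Big].
\]
The first expectation is at most $\|y_e\|\|W\|/\beta$ in absolute value. In the second there are at most $\deg_H(u)\le D_v$ edges $f$ and at most $A_e$ colors $c$. So Cauchy--Schwarz bounds its absolute value by
\[
\Big(\frac{D_v}{4\beta}\|y_e\|^2\Big)^{1/2}(4B_e)^{1/2}\le\tfrac12B_e+\frac{D_v}{2\beta}\|y_e\|^2 .
\]
The lemma follows from~\eqref{eq:split}, since $1/\sqrt2+1/\beta\le0.71$.
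\end{proof}

The other half of $B_e$ pays for the configurations in which few colors are available at $e$.

\begin{lemma}\label{lem:diagonal}
For every edge $e$ at $v$ we have $Q_e+B_e\ge0.3\,D_v\|y_e\|^2$.
\end{lemma}
\begin{proof}
Fix states $s_0,s\in L(e)\cup\{0\}$, and remove them, if they are colors, from the lists of all edges adjacent to $e$. Since the system was strictly balanced, the new one is balanced. Its configurations with $e$ blank correspond to the assignments to the other edges for which both $s_0$ and $s$ are available at $e$.

On these configurations put $y=h(\sigma^{e\to s_0})-h(\sigma^{e\to s})$. A change of an edge $f\ne e$ to a state $t$ is allowed in the new system exactly when it forms a rectangle with the change of $e$ from $s_0$ to $s$. In that case $\nabla_{f,t}y=\square_{e,s;f,t}$. Thus the terms of $Q_e$, $B_e$ and $\|y_e\|^2$ with $\sigma_e=s_0$ and this value of $s$ are one common multiple of $\E[A_ey^2]$, $\frac14\Dir(y)$ and $\E[y^2]$, respectively. Apply Proposition~\ref{prop:weights} with $e_0=e$, and sum over $s_0$ and $s$.
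\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contraction}]
Sum Lemma~\ref{lem:expand} over the edges $e=uv$ at $v$. The terms that involve $Y_v$ add up to at least $\|Y_v\|^2-\sum_{e\ni v}\|y_e\|^2$. Lemmas~\ref{lem:cross} and~\ref{lem:diagonal} then give
\[
\sum_{e\ni v}\langle\Lap_eh,\Lap h\rangle\ge\|Y_v\|^2+\sum_{e=uv}\Big[\Big(0.15D_v-1.71-\frac{D_v}{2\beta}\Big)\|y_e\|^2-0.71\,\|y_e\|\|Y_u\|\Big].
\]
As $D_v\ge\beta\ge10^6$, the coefficient of $\|y_e\|^2$ is at least $0.141D_v+2$. Finally,
\[
0.71\,\|y_e\|\|Y_u\|\le0.141D_v\|y_e\|^2+\frac{0.9}{D_v}\|Y_u\|^2,
\]
because $0.71^2<4\cdot0.141\cdot0.9$.
\end{proof}

\section{A bound on the local weights}\label{sec:weights}
We now prove Proposition~\ref{prop:weights}. The edge $e_0$ stays blank throughout, and we call the other edges \emph{active}. A \emph{move} changes the state of one active edge to an available state.

We may assume that $\E[y^2]=1$. We may also assume that $\Dir(y)\le2q$, since otherwise the claim follows from $D_v\le q$. Write
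\[
\av{\theta}\coloneqq\E[\theta y^2]
\]
for expectation under the reweighted probability measure. We show that the reweighting approximately preserves the balance between a color being used and being missing at a vertex. From this we derive a bound on the local weights that improves on itself.

\subsection{Slow functions and a switching lemma}
Put $a_e\coloneqq A_e-1\ge\beta$ for every edge $e$, including $e_0$. For a vertex $u$ and a color $c$, let $J_u(c)$ be the indicator that no edge at $u$ has color $c$. Define
\[
x_u(c)\coloneqq\sum_{f=uu'\text{ active}}\frac{\mathbf 1[c\in L(f)\text{, and no edge other than $f$ at $u'$ has color }c]}{a_f},
\]
and $R_u(c)\coloneqq1/(1+x_u(c))$. When $J_u(c)=1$, the indicator in this sum equals $\mathbf 1[c\in\A_f]$.

Call a positive function \emph{$k$-slow} if every move changes it by a factor of at most $(1+1/\beta)^k$. This property is preserved by reciprocals, positive linear combinations, maxima and minima. The product of a $k$-slow and a $k'$-slow function is $(k+k')$-slow.

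A move changes each $a_e$ by at most $1$, so $a_e$ is $1$-slow. Since the graph is simple, a move changes at most two of the indicators in $x_u(c)$. The new value of $x_u(c)$ is therefore at most $(1+1/\beta)x_u(c)+2/\beta$, and $R_u(c)$ is $2$-slow.

Put $\rho\coloneqq1.001$ and $\epsilon\coloneqq0.01$.

\begin{lemma}\label{lem:switch}
Let $u$ be a vertex and let $\mathcal C\subseteq[q]$. For $c\in\mathcal C$ let $t_c$ be a $7$-slow function with $t_c\le2q/\beta^2$. Then
\begin{align}
\sum_{c\in\mathcal C}\av{t_cJ_u(c)}&\le\rho\sum_{c\in\mathcal C}\av{t_cR_u(c)}+\epsilon,\label{eq:JR}\\
\sum_{c\in\mathcal C}\av{t_cR_u(c)}&\le\rho\sum_{c\in\mathcal C}\av{t_cJ_u(c)}+\epsilon.\label{eq:RJ}
\end{align}
Inequality~\eqref{eq:RJ} also holds with $t_c$ replaced by $t_cJ_v(c)$, for any vertex $v$.
\end{lemma}
\begin{proof}
Fix an active edge $f\ni u$ and the states of all other edges, and suppose that $c\in\A_f$. The configurations with $\sigma_f\ne c$ have $J_u(c)=1$, and their total probability is $a_f$ times that of the configuration with $\sigma_f=c$. Hence every function $\Psi$ satisfies
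\begin{equation}\label{eq:balance}
\E\big[(1-J_u(c))\Psi\big]=\E\Big[J_u(c)\sum_{f\ni u\text{ active},\ c\in\A_f}\frac{\Psi(\sigma^{f\to c})}{a_f}\Big].
\end{equation}
We apply this to $\Psi=\theta_cy^2$, where $\theta_c=t_cR_u(c)$ is $9$-slow. We have $b^2\le(1+\frac1{2000})a^2+2001(a-b)^2$ for all reals $a,b$, and $(1+1/\beta)^9(1+\frac1{2000})\le\rho$. So for configurations $\sigma,\sigma'$ related by a move,
\begin{equation}\label{eq:compare}
\Psi(\sigma')\le\rho\,\Psi(\sigma)+2001\cdot\frac{2q}{\beta^2}\,\big(y(\sigma)-y(\sigma')\big)^2 .
\end{equation}
Use this with $\sigma'=\sigma^{f\to c}$ in~\eqref{eq:balance}, and sum over $c$. By~\eqref{eq:beta}, the error terms add up to at most
\[
2001\cdot\frac{2q}{\beta^3}\,\Dir(y)\le8004\,\frac{q^2}{\beta^3}\le\epsilon .
\]
We obtain
\[
\sum_c\av{\theta_c(1-J_u(c))}\le\rho\sum_c\av{\theta_cJ_u(c)x_u(c)}+\epsilon .
\]
Add $\sum_c\av{\theta_cJ_u(c)}$ to both sides and use $\theta_c(1+x_u(c))=t_c$. This gives~\eqref{eq:RJ}.

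Exchanging the roles of $\sigma$ and $\sigma^{f\to c}$ in~\eqref{eq:compare} gives instead
\[
\sum_c\av{\theta_cJ_u(c)x_u(c)}\le\rho\sum_c\av{\theta_c(1-J_u(c))}+\epsilon,
\]
and the same addition yields~\eqref{eq:JR}.

Finally, giving $f$ the color $c$ cannot increase $J_v(c)$. So~\eqref{eq:compare} with $\sigma'=\sigma^{f\to c}$ remains valid when $\theta_c$ is multiplied by $J_v(c)$. This is the only case of~\eqref{eq:compare} used for~\eqref{eq:RJ}.
\end{proof}

\subsection{A self-improving bound}
For an edge $e=uv$, active or not, put
\[
D_e\coloneqq\min\{D_u,D_v\},\qquad s_e\coloneqq D_e/a_e,\qquad m_e\coloneqq\max\{1,s_e\},\qquad\psi_e\coloneqq\min\{1,s_e\}.
\]
Let $\xi_u$ be the average of $m_f$ over the active edges $f$ at $u$, with $\xi_u=1$ if there are none. Then $1\le\xi_u\le q/\beta$. Every edge $f$ at $u$ has $D_f\ge D_u-1\ge\deg_H(u)$, so $x_u(c)\le\sum_fm_f/D_f\le\xi_u$. Hence
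\begin{equation}\label{eq:eta}
R_u(c)\ge\eta_u\coloneqq\frac1{1+\xi_u}\qquad\text{for every color }c .
\end{equation}
The functions $\psi_e$, $\xi_u$ and $\eta_u$ are $1$-slow.

\begin{lemma}\label{lem:improve}
For every edge $e=uv$,
\[
\av{\psi_es_e}\le1.006\,\Big\langle\psi_e\Big(\frac32+\frac{\xi_u+\xi_v}4\Big)\Big\rangle_y+6\epsilon .
\]
\end{lemma}
\begin{proof}
Consider the $5$-slow function
\[
\omega\coloneqq\frac{\psi_e}{a_e}\cdot\frac{(1+\xi_u)(1+\xi_v)}{\xi_u+\xi_v}.
\]
Since $\xi_u,\xi_v\ge1$, we have
\begin{equation}\label{eq:omega}
\omega a_e=\psi_e\Big(1+\frac1{\xi_u+\xi_v}+\frac{\xi_u\xi_v}{\xi_u+\xi_v}\Big)\le\psi_e\Big(\frac32+\frac{\xi_u+\xi_v}4\Big).
\end{equation}
In particular $\omega\le2q/\beta^2$.

Fix $\mathcal C\subseteq L(e)$ with $|\mathcal C|=2D_e$. Below, sums run over $c\in\mathcal C$, and we suppress the argument $c$. Both $u$ and $v$ have degree at most $D_e$, so $\sum J_u\ge D_e$ and $\sum J_v\ge D_e$. By~\eqref{eq:eta} we have $(R_u-\eta_u)(R_v-\eta_v)\ge0$. Apply~\eqref{eq:JR} at $u$ with $t_c=\omega\eta_v$, and at $v$ with $t_c=\omega\eta_u$. We get
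\begin{align*}
D_e\av{\omega(\eta_u+\eta_v)}&\le\sum\av{\omega(\eta_vJ_u+\eta_uJ_v)}\\
&\le\rho\sum\av{\omega(\eta_vR_u+\eta_uR_v)}+2\epsilon\\
&\le\rho\sum\av{\omega R_uR_v}+2\rho D_e\av{\omega\eta_u\eta_v}+2\epsilon .
\end{align*}
Next apply~\eqref{eq:RJ} at $v$ with $t_c=\omega R_u(c)$, and then at $u$ with $\omega J_v(c)$ in place of $t_c$. Since $\sum J_uJ_v\le A_e\le\rho a_e$, this gives
\[
\sum\av{\omega R_uR_v}\le\rho\sum\av{\omega R_uJ_v}+\epsilon\le\rho^3\av{\omega a_e}+(\rho+1)\epsilon .
\]
Finally,
\[
D_e\,\omega\,(\eta_u+\eta_v-2\rho\eta_u\eta_v)=\psi_es_e\Big(1-\frac{2(\rho-1)}{\xi_u+\xi_v}\Big)\ge(2-\rho)\psi_es_e .
\]
Together these bounds give $(2-\rho)\av{\psi_es_e}\le\rho^4\av{\omega a_e}+5\epsilon$. The lemma follows from~\eqref{eq:omega} and $\rho^4/(2-\rho)\le1.006$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
Let $M=\max_e\av{m_e}\ge1$, so that $\av{\xi_u}\le M$ for every vertex $u$. We have
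\[
m_e\le\psi_es_e+\tfrac32(1-\psi_e)+\tfrac1{16}.
\]
This is clear if $s_e\ge1$, and for $s_e<1$ it says that $(s_e-\frac34)^2\ge0$. Lemma~\ref{lem:improve} and $\psi_e\le1$ now give
\[
M\le1.006\Big(\frac32+\frac M2\Big)+\frac1{16}+0.06,
\]
so $M\le3.3$. By Jensen's inequality,
\[
\E[A_{e_0}y^2]\ge\av{a_{e_0}}\ge\frac{D_{e_0}}{\av{s_{e_0}}}\ge\frac{D_{e_0}}{3.3}\ge0.3\,(D_{e_0}+1).
\]
Since $\max\{D_{u_0},D_{v_0}\}\le D_{e_0}+1$, this finishes the proof.
\end{proof}

\section{Concluding remarks and questions}\label{sec:conclusion}
We have shown that, up to lower order terms, trees are the worst case for weak spatial mixing of edge colorings. It remains open whether $q\ge2\Delta-1$ suffices on all graphs. The term $\Delta^{2/3}$ comes only from the error $q^2/\beta^3$ in Lemma~\ref{lem:switch}; everywhere else a large constant $\beta$ would do. A sharper form of Proposition~\ref{prop:weights} would therefore give both theorems for $q\ge2\Delta+O(1)$.

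Corollary~\ref{cor:influence} allows arbitrary fixed colors, but only on a smooth set of edges. If a vertex with many free edges has neighbors with very few, then Proposition~\ref{prop:weights} does not apply. Does strong spatial mixing hold for arbitrary pinnings when $q\ge(2+o(1))\Delta$? We do not know the answer even for trees.

Finally, the threshold $2\Delta$ is forced for spatial mixing, but we know of no reason why it should be a barrier for counting. Is there a deterministic approximation scheme for the number of edge colorings when $q\ge(1+\varepsilon)\Delta$?

\begin{thebibliography}{99}

\bibitem{Bar}
A.~Barvinok, \emph{Combinatorics and Complexity of Partition Functions}, Algorithms and Combinatorics 30, Springer, 2016.

\bibitem{BBR}
F.~Bencs, K.~Berrekkal, and G.~Regts, Near optimal bounds for weak and strong spatial mixing for the anti-ferromagnetic Potts model on trees, arXiv preprint, 2023.

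\bibitem{BCDP}
A.-S.~Boudou, P.~Caputo, P.~Dai Pra, and G.~Posta, Spectral gap estimates for interacting particle systems via a Bochner-type identity, \emph{J. Funct. Anal.} 232 (2006), 222--258.

\bibitem{CFGZZ}
X.~Chen, W.~Feng, H.~Guo, X.~Zhang, and Z.~Zou, Deterministic counting from coupling independence, in \emph{Proceedings of FOCS}, 2025.

\bibitem{CL}
X.~Chen and K.~Liu, A spectral local-to-global principle for spin systems on graphs with girth at least five, arXiv:2608.25491, 2026.

\bibitem{CWZZ}
Z.~Chen, Y.~Wang, C.~Zhang, and Z.~Zhang, Decay of correlation for edge colorings when $q>3\Delta$, in \emph{Proceedings of ICALP}, 2025.

\bibitem{DF}
M.~Dyer and A.~Frieze, Randomly coloring graphs with lower bounds on girth and maximum degree, \emph{Random Structures Algorithms} 23 (2003), 167--179.

\bibitem{Haqi}
A.~Haqi, Sampling line-graph colorings with constant extra colors, arXiv:2609.27440, 2026.

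\bibitem{HS}
B.~Helffer and J.~Sj\"ostrand, On the correlation for Kac-like models in the convex case, \emph{J. Stat. Phys.} 74 (1994), 349--409.

\bibitem{Jon}
J.~Jonasson, Uniqueness of uniform random colorings of regular trees, \emph{Statist. Probab. Lett.} 57 (2002), 243--248.

\bibitem{LSS}
J.~Liu, A.~Sinclair, and P.~Srivastava, A deterministic algorithm for counting colorings with $2\Delta$ colors, in \emph{Proceedings of FOCS}, 2019.

\bibitem{NT}
C.~Nair and P.~Tetali, The correlation decay (CD) tree and strong spatial mixing in multi-spin systems, arXiv:math/0701494, 2007.

\bibitem{PR}
V.~Patel and G.~Regts, Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials, \emph{SIAM J. Comput.} 46 (2017), 1893--1919.

\bibitem{SS}
A.~D.~Scott and A.~D.~Sokal, The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma, \emph{J. Stat. Phys.} 118 (2005), 1151--1261.

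\bibitem{WZZ}
Y.~Wang, C.~Zhang, and Z.~Zhang, Sampling proper colorings on line graphs using $(1+o(1))\Delta$ colors, in \emph{Proceedings of STOC}, 2024.

\end{thebibliography}

\end{document}
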